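\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\Ccal{\mathcal{C}}
\def\Dcal{\mathcal{D}}
\def\Gcal{\mathcal{G}}
\def\Pcal{\mathcal{P}}
\def\Xbf{\mathbf{X}}
\def\Ybf{\mathbf{Y}}
\def\eps{\varepsilon}
\def\setm{\setminus}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Reiner's conjecture on intervals of higher Bruhat orders holds up to corank five and fails in corank six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reiner conjectured that every non-facial interval of the higher Bruhat order $B(n,d)$ is contractible. This was known for $d\leq 2$ and for $n-d\leq 3$. We prove the conjecture for $n-d\leq 5$, and we disprove it whenever $d\geq 4$ and $n-d\geq 6$. This decides it for every higher Bruhat order other than $B(n,3)$ with $n\geq 9$. Our counterexamples are built from the pair of sets that Ziegler used to distinguish the two standard orderings of $B(8,3)$.
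\end{abstract}

\section{Introduction}\label{sec_introduction}

The higher Bruhat order $B(n,d)$, due to Manin and Schechtman \cite{MS}, orders the fine tilings of a $d$-dimensional cyclic zonotope with $n$ generators by means of flips. We work with Ziegler's combinatorial model \cite{Zie}.

The \emph{packet} of a $(d+2)$-subset $K$ of $[n]=\{1,\ldots,n\}$ is the list of the $(d+1)$-subsets of $K$ in lexicographic order. A family $X\subseteq\binom{[n]}{d+1}$ is \emph{consistent} if it meets each packet in an initial or a final segment. The elements of $B(n,d)$ are the consistent families, and $X\leq Y$ if $Y$ can be reached from $X$ by adding one set at a time while remaining consistent. For example, $B(n,1)$ is the weak order on permutations. The number $n-d$ is the \emph{corank}.

The fine tilings that refine a given zonotopal subdivision form an interval, and such intervals are called \emph{facial}. Rambau \cite{Ram} showed that the proper part of $B(n,d)$ has the homotopy type of a sphere. Reiner deduced the same for all facial intervals, and proposed that they account for all of the topology.

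\begin{conjecture}[{\cite[Conjecture 6.9]{Rei}}]\label{conj}
If $X<Y$ in $B(n,d)$ and $[X,Y]$ is not facial, then the open interval $(X,Y)$ is contractible.
\end{conjecture}

The case $d=1$ is a theorem of Bj\"orner \cite{Bj84}. McConville \cite{McC} settled $d=2$ using tools of Felsner and Weil \cite{FW00}, and Poliakova \cite{Pol1} recently settled corank $3$. In all of these cases $B(n,d)$ is ordered by inclusion, and the proofs depend on this. In corank $5$ that property fails, already for $B(8,3)$ \cite[Theorem 4.5]{Zie}. We show that the conjecture nevertheless survives in corank $5$, and that it is false from corank $6$ on.

\begin{theorem}\label{thm_pos}
Conjecture \ref{conj} holds for $B(n,d)$ whenever $n-d\leq 5$.
\end{theorem}

\begin{theorem}\label{thm_neg}
If $d\geq 4$ and $n-d\geq 6$, then $B(n,d)$ has a non-facial interval $[X,Y]$ for which $(X,Y)$ is disconnected. In particular, Conjecture \ref{conj} is false for $B(10,4)$.
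\end{theorem}

Combined with \cite{Bj84,McC}, these give the following.

\begin{corollary}
For $d\neq 3$, Conjecture \ref{conj} holds for $B(n,d)$ if and only if $d\leq 2$ or $n-d\leq 5$.
\end{corollary}

For $d=3$, Theorem \ref{thm_pos} covers $n\leq 8$. We have not been able to decide the conjecture for $B(n,3)$ with $n\geq 9$.

Both proofs study an interval through its maximal chains, whose commutation classes are recorded by elements of $B(n,d+1)$. The classes of chains through $X$ and $Y$ form an intersection of two intervals for the inclusion order on $B(n,d+1)$. For Theorem \ref{thm_pos}, the main step is to show that nonempty intersections of intervals are contractible in corank $4$, although these posets need not be lattices. For Theorem \ref{thm_neg}, we place Ziegler's example inside the set of chains of an interval of $B(10,4)$, where it separates the chains into two classes.

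Section \ref{sec_poset} collects the topological tools, and Section \ref{sec_bruhat} treats chains and facial intervals in general higher Bruhat orders. Section \ref{sec_corank} concerns corank $4$. The two theorems are proved in Sections \ref{sec_pos} and \ref{sec_neg}. The latter does not depend on Sections \ref{sec_poset}, \ref{sec_corank} or \ref{sec_pos}.

\section{Poset topology}\label{sec_poset}

All posets are finite. Topological statements about a poset $P$ refer to its order complex $\Delta(P)$, and the empty complex is not contractible. The following facts are standard; see \cite[Section 10]{Bj95} for the first four and \cite{Wal} for the last.

\begin{lemma}\label{lem_tools}\
\begin{enumerate}
\item An order-preserving map $f:P\to Q$ is a homotopy equivalence if $f^{-1}(Q_{\geq y})$ has a least element for every $y\in Q$.
\item If $f:P\to P$ is order-preserving and $f(x)\geq x$ for all $x$, then $P\simeq f(P)$.
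\item Suppose a relation between the nonempty faces of two simplicial complexes is closed under passing to nonempty subfaces. If the faces related to any one face of either complex form a contractible subcomplex of the other, then the two complexes are homotopy equivalent.
\item If the join of the atoms of a lattice with at least two elements is not its greatest element, then its proper part is contractible.
\item The proper part of a product of two bounded posets, each with at least two elements, is homeomorphic to the suspension of the join of their proper parts.
\end{enumerate}
\end{lemma}

The next lemma is a variant of the deletion of contractible intervals in \cite[Section 2]{McC}.

\begin{lemma}\label{lem_good}
Let $\Gcal$ be a family of closed intervals of $P$ that contains all singletons and is closed under taking subintervals. If $(x,y)$ is contractible whenever $[x,y]\notin\Gcal$, then $\bigcup_{I\in\Gcal}\Delta(I)\simeq\Delta(P)$.
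\end{lemma}

\begin{proof}
Add the missing intervals in order of increasing size. When $[x,y]$ is added, the new chains are those with least element $x$ and greatest element $y$. Thus we attach the join of an edge with $\Delta((x,y))$ along the suspension of $\Delta((x,y))$. Both are contractible, so the homotopy type is unchanged.
\end{proof}

\section{Higher Bruhat orders}\label{sec_bruhat}

We write $B(C,d)$ for the higher Bruhat order on a linearly ordered set $C$, and abbreviate sets as words, such as $1234$ or $0I9=\{0\}\cup I\cup\{9\}$.

For $R\in B(n,d+1)$, let $G_R$ be the following digraph on $\binom{[n]}{d+1}$. Any two members of the packet of $K$ are joined by an edge, which points from the earlier to the later one if $K\notin R$, and the other way if $K\in R$. An \emph{ideal} of a digraph is a set of vertices closed under taking predecessors.

\begin{theorem}[{\cite{MS}, \cite[Theorems 4.1, 4.4, 4.5]{Zie}; see also \cite{FW01}}]\label{thm_known}\
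\begin{enumerate}
\item The least element of $B(n,d)$ is $\emptyset$ and the greatest is $\binom{[n]}{d+1}$.
\item A maximal chain of $B(n,d)$ adds the members of each packet in lexicographic or in reverse order. Its \emph{inversion set}, the set of $K$ whose packet is added in reverse, lies in $B(n,d+1)$. Conversely, $G_R$ is acyclic for each $R\in B(n,d+1)$, and its linear extensions are the maximal chains with inversion set $R$.
\item $B(n,d)$ is ordered by inclusion if $n-d\leq 4$, and is a lattice if $n-d\leq 3$.
\end{enumerate}
\end{theorem}

We say that $R$ \emph{passes through} $X$ if $X$ is an ideal of $G_R$. Nested ideals of the same $G_R$ are comparable in $B(n,d)$. For $X\in B(n,d)$, put
\begin{align*}
\lo(X)&=\{K: X\text{ meets the packet of }K\text{ in a nonempty proper final segment}\},\\
\hi(X)&=\{K: X\text{ meets the packet of }K\text{ in a final segment, possibly empty or full}\}.
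\end{align*}

\begin{lemma}\label{lem_lohi}
The families $\lo(X)$ and $\hi(X)$ are consistent, and $R$ passes through $X$ if and only if $\lo(X)\subseteq R\subseteq\hi(X)$.
\end{lemma}

\begin{proof}
The second claim restates the definition. As $K$ runs through the packet of a $(d+3)$-set $H$, the set $K\setm\max K$ runs through the packet of $H\setm\max H$, with the first member repeated. So $R_1=\{K:K\setm\max K\notin X\}$ is consistent, and likewise $R_2=\{K:K\setm\min K\in X\}$ is consistent. Both pass through $X$. Following a chain of $R_1$ up to $X$ and then a chain of $R_2$ gives a maximal chain with inversion set $\lo(X)$. Exchanging $R_1$ and $R_2$ gives $\hi(X)$.
\end{proof}

Zonotopal subdivisions correspond to single-element extensions of an alternating oriented matroid. Las Vergnas' description of such extensions \cite[Theorem 7.1.8]{OM} gives the usual criterion, which may also be taken as the definition (compare \cite{Pol1}):
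\begin{equation}\label{eq_facial}
[X,Y]\text{ is facial if and only if each packet has $0$, $1$ or all of its members in }Y\setm X.
\end{equation}
In particular, intervals of length $0$ or $1$ are facial. We recall the familiar product structure.

\begin{lemma}\label{lem_cells}
If $[X,Y]$ is facial, then there are \emph{cells} $C_1,\ldots,C_r\subseteq[n]$, with $|C_i|>d$ and $|C_i\cap C_j|<d$ for $i\neq j$, such that $Y\setm X=\bigsqcup_i\binom{C_i}{d+1}$. The map $(Z_i)\mapsto X\cup\bigcup_i Z_i$ is an isomorphism $\prod_i B(C_i,d)\to[X,Y]$.
\end{lemma}

\begin{proof}
Let $D=Y\setm X$, and take as cells the maximal sets $C$ with $|C|>d$ and $\binom{C}{d+1}\subseteq D$. Suppose $J\cup x\in D$ for some $d$-subset $J$ of a cell $C$ and some $x\notin C$. For $c\in C\setm J$, the packet of $J\cup\{c,x\}$ has two members in $D$, so it lies in $D$. Exchanging one element of $J$ at a time, we get $J'\cup x\in D$ for all $d$-subsets $J'$ of $C$, contrary to maximality. Hence distinct cells share fewer than $d$ elements, and every packet either lies in one cell or has at most one member in $D$. The product decomposition follows.
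\end{proof}

\begin{lemma}\label{lem_components}
Let $[R,R']$ be a facial interval of $B(n,d+1)$ with cells $C_1,\ldots,C_r$. Every strong component of $G_R\cup G_{R'}$ is a single vertex or one of the sets $\binom{C_i}{d+1}$.
\end{lemma}

\begin{proof}
We first claim that for any $I,I'\in\binom{C}{d+1}$ there is an $S\in B(C,d+1)$ such that $G_S$ has a directed path from $I$ to $I'$. Given real numbers $(h_i)_{i\in C}$, consider the divided differences
$$f(J)=\sum_{i\in J}h_i\prod_{j\in J\setm i}(i-j)^{-1}.$$
Since $f(K\setm p)-f(K\setm q)=(q-p)f(K)$, for generic $h$ the function $f$ is strictly monotone on each packet. Sorting $\binom{C}{d+1}$ by $f$ then gives a maximal chain of $B(C,d)$. Walk from $I$ to $I'$ by replacing the elements of $I\setm I'$ with those of $I'\setm I$, one at a time. Each step brings in a new variable $h_i$, so we can choose a generic $h$ for which $f$ increases along the walk. This proves the claim.

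The sets $\binom{C_i}{d+1}$ are disjoint and strongly connected in $G_R\cup G_{R'}$. Contract each of them to a vertex, and suppose the result has a simple directed cycle. It visits each cell at most once. By the claim, we can choose $S_i\in B(C_i,d+1)$ so that $G_{S_i}$ has a path from the point of entry to the point of exit. Then $R''=R\cup\bigcup_iS_i$ is consistent by Lemma \ref{lem_cells}, while $G_{R''}$ has a cycle. This contradicts Theorem \ref{thm_known}(2).
\end{proof}

\section{Higher Bruhat orders of corank four}\label{sec_corank}

\begin{theorem}\label{thm_convex}
If $d\geq 2$ and $n-d\leq 4$, then every nonempty intersection of closed intervals of $B(n,d)$ is contractible.
\end{theorem}

In corank at most $3$, such an intersection is an interval of a lattice. For the rest of this section we assume that the corank is $4$.

Rename the ground set $0<1<\cdots<k<\infty$, where $k=n-2\geq 4$, and replace every set by its complement. We call a triple a \emph{point} and a pair a \emph{line}. The points of a line $\ell$ are the triples $\ell\cup z$, ordered by $z$. A set of points is then consistent if it meets every line in an initial or final segment, and consistent sets are ordered by inclusion. Reversing the ground set is a symmetry.

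The \emph{boundary} $\partial Z$ of a set of points $Z$ consists of its points that contain $0$ or $\infty$. It includes the information of which ends of each line belong to $Z$. By \emph{a boundary} we mean the boundary of a consistent set. Fix a nonempty intersection $\Ccal=\bigcap_i[X_i,Y_i]$, and put $U=\bigcup_iX_i$ and $V=\bigcap_iY_i$. Let $\Dcal$ be the poset of boundaries $\beta$ with $\partial U\subseteq \beta\subseteq\partial V$.

\begin{lemma}\label{lem_boundary}
The map $\partial:\Ccal\to\Dcal$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\beta=\partial Z\in\Dcal$ with $Z$ consistent. Then $(Z\cup U)\cap V$ has boundary $\beta$, and we check that it is consistent on each line $\ell\subseteq[k]$. If $\beta$ contains both ends of $\ell$, then $Z$ and all $Y_i$ contain all points of $\ell$. If it contains neither end, then $Z$ and all $X_i$ miss $\ell$. If it contains only the first end, then $Z$ and all $X_i$ and $Y_i$ meet $\ell$ in initial segments. The remaining case is symmetric. So $\beta$ has a preimage in $\Ccal$.

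Let $Z_0$ be a preimage of least size. If $Z'\in\Ccal$ and $\partial Z'\supseteq \beta$, the same cases show that $Z'\cap Z_0$ is consistent. It is a preimage of $\beta$, so $Z_0\subseteq Z'$. Now apply Lemma \ref{lem_tools}(1).
\end{proof}

We encode a set $\beta$ of points containing $0$ or $\infty$ by the triple $(\eps,P,Q)$, where
$$\eps=\{x\in[k]:0x\infty\in \beta\},\quad P=\{\ell\in\tbinom{[k]}{2}:0\ell\in \beta\},\quad Q=\{\ell\in\tbinom{[k]}{2}:\ell\infty\notin \beta\}.$$
Enlarging $\beta$ enlarges $\eps$ and $P$ and shrinks $Q$. A line in $P\setm Q$ is \emph{full}, and a line in $Q\setm P$ is \emph{void}. Consistency on the line $0\infty$ says that $\eps$ is an initial or final segment of $[k]$.

Suppose that $\eps=[j]$ with $0\leq j\leq k$. Let $\Pi_j$ be the partial order on $\binom{[k]}{2}$ generated as follows: among the pairs containing $x$, a larger partner gives a lower pair if $x\leq j$, and a higher pair if $x>j$. Consistency on the lines $0x$ and $x\infty$ says exactly that $P$ and $Q$ are order ideals of $\Pi_j$. It follows that a full line and a void line are incomparable in $\Pi_j$.

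Call a pair $xy$ with $x<y$ \emph{left} if $y\leq j$, \emph{right} if $x>j$, and \emph{mixed} otherwise. In $\Pi_j$, every mixed pair is below every other kind of pair, and left pairs are incomparable with right pairs. For pairs of the same kind, the order is given in the middle column below. The last column defines a second relation $\prec$.
$$\begin{array}{l|l|l}
\text{kind of }xy\text{ and }x'y' & xy\leq x'y' & xy\prec x'y'\\\hline
\text{mixed} & x\leq x',\ y\geq y' & x>x',\ y>y'\\
\text{left} & x\geq x',\ y\geq y' & x<x',\ y>y'\\
\text{right} & x\leq x',\ y\leq y' & x>x',\ y<y'
\end{array}$$
We also set $\ell\prec\ell'$ whenever $\ell$ is left and $\ell'$ is right. Inspecting these four cases gives two facts.
\begin{itemize}
\item[(A)] The relation $\prec$ is a strict partial order. Two distinct pairs are comparable for $\prec$ exactly when they are incomparable in $\Pi_j$.
\item[(B)] If $xy\prec x'y'$, then the four elements are distinct, $x<y'$, and $\{x',y\}$ is below both pairs in $\Pi_j$.
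\end{itemize}

\begin{lemma}\label{lem_extend}
Let $P$ and $Q$ be ideals of $\Pi_j$. Then $\beta=([j],P,Q)$ is a boundary if and only if $\ell\prec\ell'$ for every full line $\ell$ and every void line $\ell'$.
\end{lemma}

\begin{proof}
Suppose $\beta=\partial Z$ with $Z$ consistent, and $xy\prec x'y'$ with $xy$ void and $x'y'$ full. By (B), the line $m=\{x',y\}$ lies in $P\cap Q$, so $Z$ meets $m$ in an initial segment. But $m\cup x$ is on the void line, $m\cup y'$ is on the full line, and $x<y'$. This is a contradiction, and (A) gives the condition.

Conversely, assume the condition. On the points in $\binom{[k]}{3}$, direct each line of $P\cap Q$ toward smaller points, and each line outside $P\cup Q$ toward larger points. Let $Z^\circ$ be the set of points of $\binom{[k]}{3}$ reachable from a point on a full line by a directed path, possibly of length zero. Then $\beta\cup Z^\circ$ is consistent, provided that $Z^\circ$ meets no void line.

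Suppose there is a path from a point $u$ on a full line $\ell=xy$ to a point $u'$ on a void line $\ell'=x'y'$. Then $\ell\prec\ell'$. Let $M_0$ be the union of $P\cap Q$ with the set of pairs strictly below $\ell$ or $\ell'$ in $\Pi_j$. Adding any subset of $\{\ell,\ell'\}$ to $M_0$ gives an ideal $M$ with $P\cap Q\subseteq M\subseteq P\cup Q$. Direct all lines in $M$ toward smaller points and all other lines toward larger points. After taking complements in $[k]$, the ideal $M$ is an element of $B(k,k-3)$ and this digraph is the reverse of $G_M$. So it is acyclic.

This digraph contains the path from $u$ to $u'$. By (B) we have $m=\{x',y\}\in M$, so it also has an edge from $m\cup y'$, which is on $\ell'$, to $m\cup x$, which is on $\ell$. The directions of $\ell$ and $\ell'$ can be chosen freely, since neither lies in $M_0$. We choose them so that $u'$ leads to $m\cup y'$ and $m\cup x$ leads to $u$. This closes a directed cycle, a contradiction.
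\end{proof}

\begin{lemma}\label{lem_join}
Let $\beta=([x-1],P,Q)$ be a boundary, where $x\in[k]$. Among the boundaries containing $\beta$ and $0x\infty$ there is a least one, and its first coordinate is $[x]$.
\end{lemma}

\begin{proof}
Let $H$ be the set of pairs containing $x$, and let $T=\{ab:a<x<b\}$. The generating relations of $\Pi_{x-1}$ and $\Pi_x$ differ only within $H$. In both orders $T$ and $T\cup H$ are ideals, each member of $T$ is below a member of $H$, and each pair outside $T\cup H$ is above a member of $H$. Define
$$P'=\begin{cases}P&\text{if }P\cap H=\emptyset,\\ P\cup T\cup H&\text{otherwise,}\end{cases}
\qquad
Q'=\begin{cases}Q&\text{if }H\subseteq Q,\\ Q\cap T&\text{otherwise.}\end{cases}$$
Note that $P\subseteq T$ in the first case for $P'$, and $Q\supseteq T\cup H$ in the first case for $Q'$. Both $P'$ and $Q'$ are ideals of $\Pi_x$.

We check that $\beta'=([x],P',Q')$ is a boundary. If both first cases apply, there is no full line. If both second cases apply, there is no void line. Otherwise, every full or void line of $\beta'$ avoids $x$ and has the same status for $\beta$. On pairs avoiding $x$, the relation $\prec$ is the same for $j=x-1$ and $j=x$. So Lemma \ref{lem_extend} applies.

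Now let $\beta''$ be any boundary containing $\beta$ and $0x\infty$. If $P$ meets $H$, then $\beta''$ contains both ends of the line $0x$, hence all of it. For $a<x<b$, it then contains $0ab$, which lies between $0ax$ and $0a\infty$. If $H\not\subseteq Q$, then $\beta''$ similarly contains all of the line $x\infty$. For $a<b<x$, it then contains $ab\infty$, which lies between $0a\infty$ and $ax\infty$. For $x<a<b$, we have $xk\notin Q$ and therefore $ak\notin Q$. So $\beta''$ contains $xa\infty$ and $ak\infty$, and hence $ab\infty$. Thus $\beta'\subseteq \beta''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_convex}]
By Lemma \ref{lem_boundary}, it suffices to show that $\Dcal$ is contractible. The first coordinate of $\partial V$ is an interval of $[k]$, possibly empty, so it contains a greatest initial or final segment $e$. By symmetry we may assume that $e=[j]$.

Every $\beta\in\Dcal$ has $\eps\subseteq e$. Apply Lemma \ref{lem_join} repeatedly, or its mirror image if $e=[k]$ and $\eps$ is a final segment. We obtain a least boundary $\bar \beta$ containing $\beta$ and all $0x\infty$ with $x\in e$, and its first coordinate is $e$. Being least, $\bar\beta$ is contained in each $\partial Y_i$. By Lemma \ref{lem_tools}(2), $\Dcal$ is homotopy equivalent to its subposet $\Dcal_1$ of elements with $\eps=e$. We write these elements as pairs $(P,Q)$.

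Let $P_+$ be the union of all $P$, and $Q_-$ the intersection of all $Q$, that occur in $\Dcal_1$. If $Q_-\subseteq P_+$, then $(P_+,Q_-)$ has no void line and is the greatest element of $\Dcal_1$. Otherwise, choose a $\prec$-minimal $\ell_0\in Q_-\setm P_+$ and put $L=\{\ell:\ell\prec\ell_0\}$. For every element of $\Dcal_1$, the line $\ell_0$ is void, so all full lines lie in $L$.

Since $\prec$ is transitive, Lemma \ref{lem_extend} shows the following.
\begin{itemize}
\item[(C)] A pair of ideals with no void line in $L$ and no full line outside $L$ defines a boundary.
\end{itemize}
Let $P^*$ be the ideal generated by $P_+\cap L$, and let $Q^*$ be the complement of the filter generated by $L\setm Q_-$. Then $P^*\subseteq P_+$ and $Q^*\supseteq Q_-$. For $(P,Q)\in\Dcal_1$, set
$$\phi(P,Q)=(P\cup P^*,\ Q\cap Q^*).$$
This pair agrees with $(P_+,Q_-)$ on $L$, so it has no void line in $L$ by the choice of $\ell_0$. Suppose it has a full line $\ell\notin L$. Since $\ell_0$ is still void, $\ell$ is incomparable with $\ell_0$ in $\Pi_j$, and so $\ell_0\prec\ell$. By (A), $\ell$ is then incomparable in $\Pi_j$ with every member of $L$. Hence $\ell\notin P^*$ and $\ell\in Q^*$, so $\ell$ was already full for $(P,Q)$. This is impossible.

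By (C), $\phi$ maps $\Dcal_1$ to itself. It is order-preserving and increasing, and its image $\Dcal_2$ consists of the elements that agree with $(P_+,Q_-)$ on $L$. By (C) again, $\Dcal_2$ is closed under the meet $(P\cap P',Q\cup Q')$. So $\Dcal_2$ has a least element, and $\Dcal\simeq\Dcal_1\simeq\Dcal_2$ is contractible.
\end{proof}

\section{Proof of Theorem \ref{thm_pos}}\label{sec_pos}

We use induction on the corank, and within a fixed $B(n,d)$, induction on the length of the interval. In corank at most $1$, all intervals are facial. Let $2\leq n-d\leq 5$, let $[X,Y]$ be non-facial, and put $D=Y\setm X$.

Suppose first that $D=D_1\sqcup D_2$, where both parts are nonempty and no packet meets both. Then $[X,Y]\cong[X,X\cup D_1]\times[X,X\cup D_2]$. By \eqref{eq_facial} one factor is non-facial, so its proper part is contractible by induction. Lemma \ref{lem_tools}(5) shows that $(X,Y)$ is contractible. We may therefore assume that $D$ has no such decomposition.

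The poset $B(n,d+1)$ has corank at most $4$, so it is ordered by inclusion. For a chain $\sigma$ in $(X,Y)$, let $\Pcal_\sigma$ be the set of $R\in B(n,d+1)$ passing through $X$, $Y$ and all elements of $\sigma$. It is nonempty by Theorem \ref{thm_known}, and it is an intersection of intervals by Lemma \ref{lem_lohi}. So it is contractible by Theorem \ref{thm_convex}. Write $\Pcal=\Pcal_\emptyset$.

Call an interval $[R,R']$ of $\Pcal$ \emph{good} if $R$ and $R'$ pass through a common element of $(X,Y)$. By Lemma \ref{lem_lohi}, all of $[R,R']$ then passes through that element, so subintervals of good intervals are good. Let $\Gamma$ be the union of the order complexes of the good intervals. We show that
$$\Delta((X,Y))\simeq\Gamma\simeq\Delta(\Pcal),$$
which completes the proof.

For the first equivalence, relate a chain $\sigma$ of $(X,Y)$ to a face $\tau$ of $\Gamma$ when $\tau\subseteq\Pcal_\sigma$. The faces related to $\sigma$ form the contractible complex $\Delta(\Pcal_\sigma)$. Now fix $\tau$, with least element $R$ and greatest element $R'$. The faces related to $\tau$ are the chains of ideals of $G_R\cup G_{R'}$ lying strictly between $X$ and $Y$. These ideals form the proper part of the lattice of order ideals of the poset of strong components contained in $D$. This poset has at least two elements because $[R,R']$ is good, and it is connected by our assumption on $D$. Hence it is not an antichain, and Lemma \ref{lem_tools}(4) gives contractibility. Now apply Lemma \ref{lem_tools}(3).

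For the second equivalence, let $[R,R']$ be an interval of $\Pcal$ that is not good. Then $D$ is a single strong component of $G_R\cup G_{R'}$. If $[R,R']$ were facial, Lemma \ref{lem_components} would give $|D|=1$ or $D=\binom{C}{d+1}$, and $[X,Y]$ would be facial by \eqref{eq_facial}. So $[R,R']$ is non-facial, and in particular $R\neq R'$. Since $\Pcal$ is order-convex in $B(n,d+1)$, the open interval $(R,R')$ is contractible by induction on the corank. Lemma \ref{lem_good} gives $\Gamma\simeq\Delta(\Pcal)$. \qed

\section{Proof of Theorem \ref{thm_neg}}\label{sec_neg}

For a maximal chain $\gamma$ of $[X,Y]$, let $\inv(\gamma)$ be the set of $K$ whose packet is contained in $Y\setm X$ and is added by $\gamma$ in reverse order. Two maximal chains are \emph{adjacent} if their sets $\inv$ differ in at most one element. We say that $[X,Y]$ is \emph{split} if the resulting graph on its maximal chains is disconnected. The next lemma is an instance of a well-known link between poset topology and moves on chains; see for example \cite{GH}.

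\begin{lemma}\label{lem_split}
If $[X,Y]$ is a shortest split interval of $B(n,d)$, then it is non-facial and $(X,Y)$ is disconnected.
\end{lemma}

\begin{proof}
For a facial interval with cells $C_i$, the sets $\inv(\gamma)$ are exactly the unions $\bigcup_iS_i$ with $S_i\in B(C_i,d+1)$. These are connected by single-element changes, by Theorem \ref{thm_known}(1). So $[X,Y]$ is not facial.

If $\gamma$ contains $Z\in(X,Y)$, then $\inv(\gamma)$ is the disjoint union of the sets $\inv$ of its two halves and a set depending only on $Z$. Neither $[X,Z]$ nor $[Z,Y]$ is split, so all chains through $Z$ lie in one component of the graph. Comparable elements of $(X,Y)$ determine the same component. If $(X,Y)$ were connected, there would be only one component.
\end{proof}

\begin{lemma}\label{lem_lift}
If $B(n,d)$ has a split interval, then so do $B(n+1,d)$ and $B(n+1,d+1)$.
\end{lemma}

\begin{proof}
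The first claim holds because $B(n,d)$ is the interval $[\emptyset,\binom{[n]}{d+1}]$ of $B(n+1,d)$. For the second, define maps between $B(n,d)$ and $B(n+1,d+1)$ by
$$\iota(Z)=\{K\in\tbinom{[n+1]}{d+2}:K\setm\max K\in Z\},\qquad \pi(S)=\{I\subseteq[n]:I\cup\{n+1\}\in S\}.$$
The family $\iota(Z)$ is consistent as in Lemma \ref{lem_lohi}, and $\pi\iota$ is the identity.

Suppose $Z\cup\{I\}$ covers $Z$. Applying $\iota$ adds the sets $I\cup x$ with $x>\max I$. For $x<y$, the sets $I\cup x$ and $I\cup y$ are the first two members of their common packet. The rest of that packet lies either entirely outside or entirely inside $\iota(Z)$, and which of these occurs depends only on $x$. Add the sets $I\cup x$ of the first kind in increasing order of $x$, then $I\cup\{n+1\}$, and then those of the second kind in decreasing order. Every step is consistent.

Hence $\iota(X)\leq\iota(Y)$ whenever $X\leq Y$, and $\pi$ maps the maximal chains of $[\iota(X),\iota(Y)]$ onto those of $[X,Y]$. For $K\subseteq[n]$, we have $K\in\inv(\pi\gamma)$ if and only if $K\cup\{n+1\}\in\inv(\gamma)$. So $\pi$ preserves adjacency, and $[\iota(X),\iota(Y)]$ is split if $[X,Y]$ is.
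\end{proof}

It remains to find a split interval of $B(10,4)$. Consider the following two families in $\binom{[8]}{4}$, which are exchanged by the reflection $i\mapsto 9-i$:
\begin{align*}
W&=\{1235,1245,1345,2345,1236,1246,1346,2346,1256\},\\
W^*&=\{4678,4578,4568,4567,3678,3578,3568,3567,3478\}.
\end{align*}
Using $c$ for complements in $\binom{[8]}{4}$, put
$$A_0=\{1234\},\quad A_1=W^c,\quad E_0=(W^*)^c,\quad E_1=\{5678\},\quad Z_0=A_0\cup E_1,\quad Z_1=A_1\cap E_0.$$
The pair $Z_0\subseteq Z_1$ is Ziegler's example of nested but incomparable elements of $B(8,3)$ \cite[Theorem 4.5]{Zie}; see also \cite{Pol2}. We verify the properties that we need.

The family $W\cup\{1234\}$ consists of the sets lying coordinatewise below $2346$ or $1256$. So $W$ meets every packet in an initial segment, except for the packets of $12345$ and $12346$, where it omits only the first member. A member of $W$ lies in $[6]$, and either contains $12$ or has at most one element above $4$. Together with the reflected statement, this shows that a member of $W$ and a member of $W^*$ share at most two elements. So no packet meets both families. It follows that all six families displayed above are consistent.

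\begin{lemma}\label{lem_cycle}
A consistent $T$ with $Z_0\subseteq T\subseteq Z_1$ contains all or none of the sets $1237$, $1257$, $1567$, $1578$, $1378$, $1347$. The family $Z_0$ contains none of them, and $Z_1$ contains all of them.
\end{lemma}

\begin{proof}
Membership in $T$ propagates around a cycle. In each row below, the last column forces the direction of the segment in which $T$ meets the packet.
$$\begin{array}{c|c|c}
\text{implication}&\text{packet}&\text{reason}\\\hline
1237\Rightarrow1257&12357&1235\notin T\\
1257\Rightarrow1567&12567&1256\notin T\\
1567\Rightarrow1578&15678&5678\in T\\
1578\Rightarrow1378&13578&3578\notin T\\
1378\Rightarrow1347&13478&3478\notin T\\
1347\Rightarrow1237&12347&1234\in T
\end{array}$$
All six sets contain $1$ and $7$, so none lies in $Z_0\cup W\cup W^*$.
\end{proof}

In $B(8,4)$, put
$$R_0=\lo(E_0)=\{35678,45678\},\qquad R_1=\hi(A_1)=\tbinom{[8]}{5}\setm\{12345,12346\}.$$

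\begin{lemma}\label{lem_passing}
For $Z\in\{Z_0,Z_1\}$, we have $R_0\leq\lo(Z)\leq\hi(Z)\leq R_1$ in $B(8,4)$. Every element of $[R_0,\lo(Z)]$ passes through $A_0$ and $E_0$, and every element of $[\hi(Z),R_1]$ passes through $A_1$ and $E_1$.
\end{lemma}

\begin{proof}
The poset $B(8,4)$ is ordered by inclusion. By reflection and Lemma \ref{lem_lohi}, it suffices to show that $\lo(E_0)\subseteq\lo(Z)\subseteq\hi(E_0)$ and $\lo(A_0)\subseteq\lo(Z)\subseteq\hi(A_0)$.

We have $\lo(A_0)=\emptyset$, and $\hi(A_0)$ omits only the sets $1234x$. These are not in $\lo(Z)$, because $1234\in Z$ is the first member of their packets. Next, $\lo(Z_0)=\{x5678:x\leq 4\}$. This contains $R_0$, and it lies in $\hi(E_0)$ because $5678\in E_0$ is the last member of these packets. Finally, $Z_1$ agrees with $E_0$ on every packet not contained in $E_0$, since such a packet meets $W^*$ and so avoids $W$. This gives the two remaining inclusions.
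\end{proof}

We now take $\{0,1,\ldots,9\}$ as the ground set of $B(10,4)$. For $R\in B(8,4)$, $A,E\in B(8,3)$ and $F\subseteq\binom{[8]}{3}$, define
$$\langle R,A,E,F\rangle=R\ \cup\ \{0I:I\in A\}\ \cup\ \{I9:I\in E^c\}\ \cup\ \{0J9:J\in F\}.$$
For $K\in\binom{[8]}{5}$, the packet of $0K$ lists the sets $0I$ with $I\subset K$ and then $K$. The packet of $K9$ lists $K$ and then the sets $I9$. Consistency on these packets says that $R$ passes through $A$ and $E$. For $I\in\binom{[8]}{4}$, the packet of $0I9$ lists $0I$, then the sets $0J9$ with $J\subset I$, then $I9$. Hence $\langle R,A,E,F\rangle$ is consistent when $R$ passes through $A$ and $E$ and one of the following holds:
\begin{itemize}
\item $F=\emptyset$ and $A\subseteq E$;
\item $A=E$ and $F$ is an ideal of $G_{A^c}$;
\item $F=\binom{[8]}{3}$ and $E\subseteq A$.
\end{itemize}
In particular, the following two families are consistent:
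$$\Xbf=\langle R_0,A_0,E_0,\emptyset\rangle,\qquad \Ybf=\langle R_1,A_1,E_1,\tbinom{[8]}{3}\rangle.$$

\begin{theorem}\label{thm_example}
We have $\Xbf<\Ybf$ in $B(10,4)$, and $[\Xbf,\Ybf]$ is split.
\end{theorem}

\begin{proof}
Let $Z\in\{Z_0,Z_1\}$, and note that $A_0\cup E_1\subseteq Z\subseteq A_1\cap E_0$. Starting from $\Xbf$, make the following changes, one element at a time.
\begin{enumerate}
\item Increase $R$ from $R_0$ to $\lo(Z)$.
\item Increase $A$ from $A_0$ to $Z$ and decrease $E$ from $E_0$ to $Z$, through ideals of $G_{\lo(Z)}$.
\item Increase $F$ from $\emptyset$ to $\binom{[8]}{3}$, through ideals of $G_{Z^c}$.
\item Increase $R$ from $\lo(Z)$ to $\hi(Z)$.
\item Increase $A$ from $Z$ to $A_1$ and decrease $E$ from $Z$ to $E_1$, through ideals of $G_{\hi(Z)}$.
\item Increase $R$ from $\hi(Z)$ to $R_1$.
\end{enumerate}
By Lemmas \ref{lem_lohi} and \ref{lem_passing}, these steps are possible and every intermediate family is consistent. Each change adds one set to $\langle R,A,E,F\rangle$. We obtain a maximal chain $\gamma_Z$ of $[\Xbf,\Ybf]$.

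Extend an arbitrary maximal chain $\gamma$ of $[\Xbf,\Ybf]$ to one of $B(10,4)$, and let
$$T(\gamma)=\{I\in\tbinom{[8]}{4}:\text{ the packet of }0I9\text{ is added in lexicographic order}\}.$$
The four middle members of each such packet lie in $\Ybf\setm\Xbf$. So either the packet is contained in $\Ybf\setm\Xbf$, or its direction is dictated by $\Xbf$ or $\Ybf$. Hence $T(\gamma)$ does not depend on the extension, and adjacent chains give families that differ in at most one element. For $K\in\binom{[8]}{5}$, the sets $0I9$ with $I\subset K$ occur in lexicographic order within the packet of $0K9$. So $T(\gamma)$ is consistent by Theorem \ref{thm_known}(2).

Since $01234\in\Xbf$ and $56789\notin\Ybf$, we have $1234,5678\in T(\gamma)$. If $I\in W$ then $0I\notin\Ybf$, and if $I\in W^*$ then $I9\in\Xbf$. In both cases $I\notin T(\gamma)$. Therefore $Z_0\subseteq T(\gamma)\subseteq Z_1$.

By Lemma \ref{lem_cycle}, $T(\gamma)$ contains all or none of six fixed sets, and adjacent chains must make the same choice. The chain $\gamma_Z$ adds $0I$ before step 3 if $I\in Z$, and adds $I9$ before step 3 if $I\notin Z$; here sets already in $\Xbf$ count as added. So $T(\gamma_Z)=Z$, and $\gamma_{Z_0}$ and $\gamma_{Z_1}$ lie in different components.
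\end{proof}

By Theorem \ref{thm_example} and Lemma \ref{lem_lift}, $B(n,d)$ has a split interval whenever $d\geq 4$ and $n-d\geq 6$. Lemma \ref{lem_split} now gives Theorem \ref{thm_neg}. \qed

\end{document}
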